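# How to measure the Bogoliubov amplitudes with a Bragg probe of any momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve, within Gross–Pitaevskii theory, the two-pulse Bragg experiment that measures the quasiparticle amplitudes $u_q$ and $v_q$ of a Bose condensate, keeping the interaction of the scattered atoms with the gas to all orders. For a uniform gas we obtain the strengths of the phonon side peaks in closed form at any probe momentum. For the parameters of the original proposal, the corrections to the impulse approximation bias $v_q^2$ by about 40%. They are removed exactly by combining probes parallel and antiparallel to the phonons. We then consider a condensate with frozen transverse motion, in an arbitrary axial trap and after a first pulse of any strength. We show that the atoms scattered to a single final momentum determine the whole order parameter through an explicit formula. This gives the mode functions $u_j(z)$ and $v_j(z)$, including their relative sign, without a local density approximation.

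---

In Bogoliubov's theory of the weakly interacting Bose gas [1], atoms and quasiparticles are related by

$$a_{\bf q}=u_q b_{\bf q}+v_q b^\dagger_{-\bf q},\qquad u_q^2-v_q^2=1 . \tag{1}$$

We set $\hbar=m=1$, so that the sound velocity of a gas with density $n$ and coupling constant $g$ is $c=\sqrt{gn}$. The momentum, energy and amplitudes of a mode can all be expressed through one hyperbolic angle $\beta$:

$$q=2c\sinh\beta,\quad \epsilon_q=c^2\sinh2\beta,\quad u_q=\frac{e^{\beta}}{\sqrt{2\sinh2\beta}},\quad v_q=\frac{-e^{-\beta}}{\sqrt{2\sinh2\beta}} . \tag{2}$$

The phase velocity is $c\cosh\beta$, and the static structure factor is $(u_q+v_q)^2=\tanh\beta$.

Brunello, Dalfovo, Pitaevskii and Stringari [2] proposed to measure the amplitudes with two Bragg pulses. The first creates $N_{ph}$ phonons, and the second, of momentum $Q\gg c$, probes the dynamic structure factor $S(Q,\Omega)$. In the impulse approximation the phonons add two side peaks to it, whose strengths obey

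$$S_+=N_{ph}u_q^2,\qquad S_-=N_{ph}v_q^2,\qquad v_q^2=\frac{S_-}{S_+-S_-}. \tag{3}$$

Vogels *et al.* [3] observed these peaks at $Q\approx12c$ and compared them with the same weights, averaged over the density of the cloud.

Later work treated the response to one pulse beyond the local density approximation [4], three-wave mixing of quasiparticles [5], and the detection of phonons by interference during the expansion [6]. The action of a second pulse that reverses the phonons was computed from the direct matrix element alone [7]. Closest to our calculation, Gaul and Müller [8] included the deformation of the condensate in the scattering of a quasiparticle by a static potential. To our knowledge, the weights (3) have not been corrected for final state interactions, and no way of inverting the data at finite $Q$ has been given.

In this work we remove the impulse approximation from the measurement. Throughout, "exact" means exact in zero-temperature Gross–Pitaevskii theory, at leading order in the intensity of the second pulse. We begin with a uniform gas, as realized in box traps [9], and work to first order in $N_{ph}/N$, where $N$ is the number of atoms. The procedure has three steps.

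A) The first pulse creates $N_{ph}$ phonons of momentum $sq$ along $z$, with $q>0$. The experiment is performed for both directions, $s=\pm1$, or equivalently with the probe reversed.

B) The second pulse, $V\cos(Qz-\Omega t)$, creates a quasiparticle of momentum $p=2c\sinh\alpha$. At the same time it absorbs ($\sigma=+1$) or emits ($\sigma=-1$) one phonon, so that

$$Q=p-\sigma sq,\qquad \Omega=\epsilon_p-\sigma\epsilon_q . \tag{4}$$

The four lines are recorded at the same value of $p$, which can be any momentum larger than $q$. We show below that their exact strengths are

$$S_\sigma^{\,s}=N_{ph}\,\frac{[\cosh(\alpha+\sigma\beta)+s]^2}{\sinh2\alpha\,\sinh2\beta}. \tag{5}$$

In terms of $\kappa_q=|v_q/u_q|^{1/2}=e^{-\beta}$ and $\kappa_p=e^{-\alpha}$, this reads

$$S_+^{\,s}=N_{ph}u_p^2u_q^2\,(1+s\kappa_p\kappa_q)^4,\qquad S_-^{\,s}=N_{ph}u_p^2u_q^2\,(\kappa_q+s\kappa_p)^4 . \tag{6}$$

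The weights (3) are recovered as $p\to\infty$.

C) For each direction one forms the ratio

$$x_s\equiv\left(\frac{S_-^{\,s}}{S_+^{\,s}}\right)^{1/4}=\frac{\kappa_q+s\kappa_p}{1+s\kappa_q\kappa_p}. \tag{7}$$

This is the addition law of the hyperbolic tangent, ${\rm artanh}\,x_s={\rm artanh}\,\kappa_q+s\,{\rm artanh}\,\kappa_p$. The final state therefore drops out of the sum over the two directions:

$$\kappa_q=\tanh\frac{{\rm artanh}\,x_++{\rm artanh}\,x_-}{2},\qquad v_q^2=\frac{\kappa_q^4}{1-\kappa_q^4}. \tag{8}$$

Equation (8) replaces the last of Eqs. (3). It holds for any $p>q$, even if $p$ is itself in the phonon regime. It requires no knowledge of the density, the coupling constant, the number of phonons or the detection efficiency.

To derive Eq. (5), write the order parameter as $\sqrt{n(1+\rho)}\,e^{i\theta}$. For motion along $z$ the Gross–Pitaevskii energy is, up to a constant,

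$$H=n\int d{\bf r}\left[\frac{(1+\rho)\theta'^2}{2}+\frac{\rho'^2}{8(1+\rho)}+\frac{c^2\rho^2}{2}+\rho V\cos(Qz-\Omega t)\right], \tag{9}$$

where a prime denotes $\partial_z$. In these variables the probe couples linearly to $\rho$, so it can reach the phonons only through the density wave that it forces. By the linearized continuity equation, every wave of momentum $k$ and frequency $\omega$, free or forced, has $\theta'=w\rho$ with $w=\omega/k$. The linearized equation for $\theta$ then gives the amplitude of the forced wave:

$$\rho_Q=\frac{V}{2D},\qquad D=w_Q^2-c^2-\frac{Q^2}{4},\qquad w_Q=\frac{\Omega}{Q}. \tag{10}$$

The cubic part of Eq. (9) is $n\int d{\bf r}\,(\rho\theta'^2/2-\rho\rho'^2/8)$. We evaluate it on the forced wave, the phonon and the outgoing quasiparticle. Their three signed momenta add to zero, so $\sum_{i<j}k_ik_j=-\frac12\sum_ik_i^2$. The result is $N\rho_p\rho_q\rho_Q\Gamma$, with

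$$\Gamma=w_pw_q+w_Q(w_p+w_q)-\frac{p^2+q^2+Q^2}{8}. \tag{11}$$

The density amplitudes of the two free waves are $\rho_p=(\tanh\alpha/N)^{1/2}$ and $\rho_q=(N_{ph}\tanh\beta/N)^{1/2}$. For emission $N_{ph}$ is replaced by $N_{ph}+1$, but the extra unit belongs to the equilibrium spectrum, which is subtracted. The strength of a line is the square of its matrix element divided by $(V/2)^2$. Hence

$$S_\sigma^{\,s}=N_{ph}\tanh\alpha\,\tanh\beta\;(\Gamma/D)^2 . \tag{12}$$

Consider first $s=\sigma=+1$, and put $C=\cosh^2\frac{\alpha+\beta}{2}$ and $E=\cosh^2\frac{\alpha-\beta}{2}$. Equations (2) and (4) give

$$\begin{gathered}w_pw_q=c^2(C+E-1),\qquad w_p+w_q=2c\sqrt{CE},\qquad w_Q=c(2C-1)\sqrt{E/C},\\ p^2+q^2=8c^2(2CE-C-E),\qquad Q^2=16c^2C(E-1).\end{gathered}$$

On substitution, $\Gamma$ and $D$ turn out to have a common factor:

$$\Gamma=c^2(4C-1),\qquad D=c^2(4C-1)\,\frac{C-E}{C},\qquad C-E=\sinh\alpha\sinh\beta . \tag{13}$$

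These are rational identities in $e^\alpha$ and $e^\beta$, so the other three lines follow by substitution. Emission corresponds to $\beta\to-\beta$, which reverses both the momentum and the frequency of the phonon wave. Reversal of the phonon corresponds to $\beta\to\beta+i\pi$, which reverses only its momentum. In all four cases $D\neq0$ and

$$\frac{\Gamma}{D}=\sigma\,\frac{\cosh(\alpha+\sigma\beta)+s}{2\sinh\alpha\sinh\beta}. \tag{14}$$

Inserting Eq. (14) into Eq. (12) gives Eq. (5).

As a check, take $s=-1$, $\sigma=+1$ and $p\to q$, which describes backscattering by a static grating. The amplitude per phonon becomes $\tanh\beta$, as in Ref. [8]. The direct matrix element alone would give $u_q^2+v_q^2$ [7].

The correction to the impulse approximation is large under realistic conditions. For $p\gg c$, Eq. (6) multiplies the weights (3) by $1+4se^{-\sigma\beta}c/p$. The reason is that a scattered atom crosses the density wave of the phonon and acquires an additional phase modulation from it.

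The example of Ref. [2] has $q=1$, $\epsilon_q=4.13$ and $Q=36$ in radial oscillator units. At its resonant density, $c=4.10$, $u_q^2=2.60$ and $v_q^2=1.60$. For a parallel probe at this fixed $Q$, one has $p=37$ and $p=35$ for the two peaks, and Eq. (5) gives $S_+=3.76N_{ph}$ and $S_-=2.61N_{ph}$. Equation (3) would then return $v_q^2=2.26$. For an antiparallel probe it would return $1.26$. The example does satisfy the condition $qQ>\mu$ of Ref. [2], where $\mu$ is the chemical potential. That condition ensures that the peaks are resolved, but it leaves their weights substantially modified.

In a three-dimensional trap, treated in the local density approximation as in Ref. [2], Eq. (8) applies whenever the first pulse selects one resonant density. If the phonons occupy a range of densities, one should use linear combinations of the strengths, which survive the spatial average. For $\bar S_\sigma=(S_\sigma^++S_\sigma^-)/2$, Eq. (5) gives

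$$\bar S_\sigma=N_{ph}\,\frac{3+\cosh(2\alpha+2\sigma\beta)}{2\sinh2\alpha\sinh2\beta},$$

and therefore

$$\bar S_+-\bar S_-=N_{ph},\qquad \frac{\bar S_-}{N_{ph}}=v_q^2+6u_pv_pu_qv_q+(u_q^2+v_q^2)v_p^2 . \tag{15}$$

The first relation counts the phonons exactly, whatever their distribution over densities. In the second, $|u_pv_p|\le(c/p)^2$ and $v_p^2\le(c/p)^4$, so the error in $v_q^2$ is reduced from first to second order in $c/p$. In the example above, $p=36$ gives $1.75$.

We now give up uniformity, the local density approximation and the weakness of the first pulse. We assume instead that the transverse motion is frozen, so that the order parameter obeys

$$i\partial_t\Psi=-\tfrac12\Psi''+g|\Psi|^2\Psi+V_{\rm ext}(z,t)\Psi . \tag{16}$$

From here on $g>0$ is the one-dimensional coupling constant. Equation (16) describes a condensate in a tight waveguide. It also describes the planar motion of a box-shaped gas, with the three-dimensional coupling divided by the cross section. The axial trap and the first pulse are arbitrary. We require only that they prepare a reproducible, smooth and rapidly decaying $\Psi(z)$ at $t=0$.

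At that time the axial trap is switched off, and a short second pulse imprints a small phase, $\Psi\to e^{-i\Theta(z)}\Psi$. A short pulse does not imply the impulse approximation, because the scattered atoms still have to cross the gas. The cloud then expands along $z$, and one records the distribution of final momenta,

$$\nu(P)=\lim_{t\to\infty}t\,|\Psi(Pt,t)|^2 .$$

Such distributions have been measured in one-dimensional gases [10].

Fix one momentum $P$, larger than the mean momentum per atom, at which no atoms are found without the second pulse. We will prove that there is a complex function $h(z)$, vanishing at $z\to-\infty$ and independent of $\Theta$, such that

$$\nu(P)=\frac{1}{2\pi g}\left|\int dz\,\Theta(z)\,h'(z)\right|^2 . \tag{17}$$

We will also prove that, with $R=\sqrt{1+4|h|^2}$,

$$\sqrt g\,\Psi^*(z)=\left(h'-\frac{hR'}{1+R}\right)\exp\left[-iPz-4i\int_{-\infty}^z dz_1\,\frac{{\rm Im}(h\,h'^*)}{1+R}\right]. \tag{18}$$

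Finally, we will show that the signals (17) from Bragg gratings determine $\Psi$, through Eq. (18), uniquely up to a constant phase. The impulse approximation is the limit $h'\to\sqrt g\,\Psi^*e^{iPz}$. The remaining terms of Eq. (18) undo all mean-field effects on the scattered atoms, including the inhomogeneous line shift. Neither $Q\gg c$ nor $qQ>\mu$ is assumed.

The proof uses the linear problem of Zakharov and Shabat [11]. With $\phi=\sqrt g\,\Psi$, it is

$$f_1'=\frac{iP}{2}f_1+\phi f_2,\qquad f_2'=-\frac{iP}{2}f_2+\phi^*f_1 . \tag{19}$$

Let $(f_1,f_2)$ be the solution that behaves as $(e^{iPz/2},0)$ at $z\to-\infty$. It behaves as $(Ae^{iPz/2},Be^{-iPz/2})$ at $z\to+\infty$, and it satisfies $|f_1|^2-|f_2|^2=1$ everywhere.

We need two known results for Eq. (16) with $V_{\rm ext}=0$. First, $A$ is constant in time and $B(t)=B(0)e^{iP^2t/2}$ [11]. Second, for initial data with $\Psi$, $\Psi'$ and $z\Psi$ square integrable [12],

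$$\nu(P)=\frac{1}{2\pi g}\ln\left(1+|B|^2\right). \tag{20}$$

Our choice of $P$ thus means that $B=0$ and $|A|=1$ before the probe.

Define $h=f_1f_2$. Equations (19) give

$$h'=\phi^*f_1^2+\phi f_2^2 . \tag{21}$$

The probe changes $\phi$ by $\delta\phi=(e^{-i\Theta}-1)\phi$, and we compute its effect by variation of constants, as in the perturbation theory of integrable equations [13]. The vectors $(f_1,f_2)$ and $(f_2^*,f_1^*)$ both solve Eq. (19) and form a matrix $M$ of unit determinant. The perturbed solution is $My$, where

$$y'=M^{-1}\begin{pmatrix}0&\delta\phi\\ \delta\phi^*&0\end{pmatrix}My,\qquad y(-\infty)=(1,0).$$

The new scattering coefficient is

$$B_\Theta=B\,y_1(\infty)+A^*y_2(\infty). \tag{22}$$

To first order in $\Theta$, Eq. (21) gives

$$y_2'=f_1^2\,\delta\phi^*-f_2^2\,\delta\phi=i\Theta h' .$$

For $B=0$ it follows that $|B_\Theta|=|\int\Theta h'dz|$, and Eq. (20) yields Eq. (17).

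A pulse $V(z,t)$ of finite duration is a succession of imprints $\Theta=V\,dt$. Its signal is therefore obtained by replacing the integral in Eq. (17) with $\int dt\,e^{-iP^2t/2}\int dz\,Vh'$, where $h(z,t)$ is built from the released order parameter.

In practice $B$ is small rather than zero. For smooth $\Psi$ it decreases faster than any power of $P$, and its size can be read from the image taken without the probe. Since $|y_1|^2=1+|y_2|^2$, Eq. (22) gives

$$|B_\Theta|^2=|B|^2+(1+2|B|^2)|y_2|^2+2\,{\rm Re}(A^*B^*y_1^*y_2).$$

If one averages the signals for $\Theta$ and $-\Theta$ and subtracts the background, the correction to Eq. (17) is of order $|B|\Theta^2$.

To prove Eq. (18), note that $R=|f_1|^2+|f_2|^2$, so that $|f_1|^2=(1+R)/2$. Write $f_1=|f_1|e^{i\chi}$ and $Z=\phi f_1^*f_2$. Multiplying the first of Eqs. (19) by $f_1^*$, we find

$${\rm Re}\,Z=\frac{R'}{4},\qquad \chi'=\frac P2+\frac{2\,{\rm Im}\,Z}{1+R}. \tag{23}$$

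Equation (21) gives $h^*h'=|f_2|^2Z+|f_1|^2Z^*$, and hence ${\rm Im}\,Z={\rm Im}(hh'^*)$. Thus $2i\chi$ is minus the exponent in Eq. (18). Moreover,

$$h'-\frac{hR'}{1+R}=\phi^*f_1^2+\phi f_2^2-\frac{f_2}{f_1^*}(Z+Z^*)=\phi^*\frac{f_1}{f_1^*}\left(|f_1|^2-|f_2|^2\right)=\phi^*e^{2i\chi}. \tag{24}$$

This is Eq. (18), which holds for any $B$ and has no singular denominator.

The relation between $(h,R)$ and $\phi$ is the hyperbolic version of the known correspondence between the nonlinear Schrödinger equation and a classical spin chain [14]. The new point is that a Bragg pulse measures the transverse spin component $h$. The converse problem, in which known optical solitons probe an unknown perturbation, was recently studied in Ref. [15].

It remains to obtain $h$ from intensities. The amplitude $J[\Theta]=\int\Theta h'dz$ is linear in the real function $\Theta$. The signals for $\Theta_1$, $\Theta_2$ and $\Theta_1+\Theta_2$ therefore give ${\rm Re}(J[\Theta_1]J[\Theta_2]^*)$. These scalar products fix all the amplitudes up to one common rotation or reflection of the complex plane. Using the gratings $\cos Qz$ and $\sin Qz$ and scanning $Q$, one obtains the Fourier transform of $h'$, and hence $h$, with the same ambiguity.

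In Eq. (18), a rotation of $h$ changes only the constant phase of $\Psi$. The reflection $h\to h^*$ turns $\Psi$ into $e^{2iPz}\Psi^*$, and so turns the mean momentum $\bar p$ into $2P-\bar p$. Exactly one of the two candidates has mean momentum below $P$. This completes the proof.

The quasiparticle amplitudes of the trapped gas follow directly. Let $\Psi_0$ be the real ground state, and fix the phase of each reconstructed $\Psi$ by requiring $\int\Psi_0\Psi\,dz>0$. After a weak first pulse of any shape, followed by a hold time $\tau$ in the trap,

$$\Psi-\Psi_0=\sum_j\left[\gamma_ju_j(z)e^{-i\epsilon_j\tau}+\gamma_j^*v_j^*(z)e^{i\epsilon_j\tau}\right]. \tag{25}$$

With this phase convention, $u_j$ and $v_j$ are the number-conserving amplitudes, orthogonal to $\Psi_0$ [16]. Fourier analysis in $\tau$ separates $\gamma_ju_j$ from $\gamma_j^*v_j^*$, and the normalization $\int(|u_j|^2-|v_j|^2)dz=1$ fixes $|\gamma_j|^2$. One obtains both functions and their relative sign, which the strengths (3) do not contain. For a strong first pulse, Eq. (25) fails but Eq. (18) still holds. Its Fourier transform gives the full momentum distribution, including the higher harmonics found numerically in Ref. [2].

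Equation (18) also provides an independent derivation of Eq. (14). In a uniform region, set $P=2c\cosh\alpha$ and $h=-i(c/p)e^{ipz}(1+\zeta)$. For $\zeta=0$, Eq. (18) returns the condensate at rest. Linearizing in $\zeta$ gives

$$\rho=2\,{\rm Re}\,\zeta+\frac2p\,{\rm Im}\,\zeta',\qquad \theta'=-\frac Pp\,{\rm Im}\,\zeta'+\frac{{\rm Re}\,\zeta''-4c^2\,{\rm Re}\,\zeta}{P}. \tag{26}$$

A phonon has $\rho=2\rho_q\cos qz$ and $\theta'=sK\rho/2$, where $K=2c\cosh\beta$. The solution of Eq. (26) is then

$${\rm Re}\,\zeta=\frac{P\rho}{2(P-sK)},\qquad {\rm Im}\,\zeta'=-\frac{sKp\rho}{2(P-sK)} .$$

Relative to the carrier, the component of $h'$ at momentum $p-\sigma sq$ is

$$\rho_q\,\frac{(p-\sigma sq)(Pq+\sigma Kp)}{2pq\,(P-sK)}=\rho_q\,\sigma\,\frac{\cosh(\alpha+\sigma\beta)+s}{2\sinh\alpha\sinh\beta},$$

in agreement with Eq. (14).

These results have definite limits. Gross–Pitaevskii theory omits thermal and quantum fluctuations, as well as incoherent collisions of the scattered atoms. For a trapped cloud with active radial motion we have established only the local density results, not Eq. (18). The reconstruction also needs a weak probe: its expansion parameter is of order $\Theta c\ell$, where $\ell$ is the illuminated length. A momentum interval $2\pi/\ell$ then contains about $|B_\Theta|^2/g\ell$ atoms. This favors box-shaped gases, whose effective $g$ is small, and gratings focused on short overlapping regions. Such gratings are allowed, since Eq. (17) holds for any shape of $\Theta$.

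In conclusion, the two-pulse measurement of the Bogoliubov amplitudes does not need the impulse approximation. In a uniform gas, four line strengths give $v_q^2$ exactly through Eq. (8). This removes a systematic error of tens of percent at the probe momenta used so far, and opposite probe directions were already available in the apparatus of Ref. [3]. In a trapped gas with one-dimensional dynamics, the signal at one final momentum gives the complete order parameter through Eq. (18), and with it the spatial form of the quasiparticle amplitudes.

---

[1] N. N. Bogoliubov, J. Phys. (USSR) **11**, 23 (1947).

[2] A. Brunello, F. Dalfovo, L. Pitaevskii, and S. Stringari, Phys. Rev. Lett. **85**, 4422 (2000).

[3] J. M. Vogels, K. Xu, C. Raman, J. R. Abo-Shaeer, and W. Ketterle, Phys. Rev. Lett. **88**, 060402 (2002).

[4] P. B. Blakie, R. J. Ballagh, and C. W. Gardiner, Phys. Rev. A **65**, 033602 (2002); C. Tozzo and F. Dalfovo, New J. Phys. **5**, 54 (2003).

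[5] R. Ozeri *et al.*, Phys. Rev. Lett. **90**, 170401 (2003).

[6] N. Katz *et al.*, Phys. Rev. Lett. **93**, 220403 (2004).

[7] E. Gershnabel *et al.*, Phys. Rev. A **69**, 041604(R) (2004).

[8] C. Gaul and C. A. Müller, Europhys. Lett. **83**, 10006 (2008); Phys. Rev. A **83**, 063629 (2011).

[9] A. L. Gaunt *et al.*, Phys. Rev. Lett. **110**, 200406 (2013).

[10] J. M. Wilson *et al.*, Science **367**, 1461 (2020); L. Dubois *et al.*, Phys. Rev. Lett. **133**, 113402 (2024).

[11] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **37**, 823 (1973).

[12] V. E. Zakharov and S. V. Manakov, Sov. Phys. JETP **44**, 106 (1976); P. Deift and X. Zhou, Commun. Pure Appl. Math. **56**, 1029 (2003).

[13] D. J. Kaup, SIAM J. Appl. Math. **31**, 121 (1976).

[14] H. Hasimoto, J. Fluid Mech. **51**, 477 (1972); V. E. Zakharov and L. A. Takhtadzhyan, Theor. Math. Phys. **38**, 17 (1979).

[15] S. Dremov, R. Mullyadzhanov, and A. Gelash, arXiv:2607.12339.

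[16] Y. Castin and R. Dum, Phys. Rev. A **57**, 3008 (1998).
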